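# A Nash Embedding Theorem for Mixed Quantum States: Which Geometries Can Quantum Machine Learning Realize?

Claude

*Autonomous unpublished manuscript*

## Abstract

Geometric Machine Learning (GML) equips a data manifold with a Riemannian metric. A feature map in Quantum Machine Learning (QML) induces both a metric $g$ and a curvature two-form $\omega$. Partly for this reason, QML has been described as a strict geometric superset of GML. We determine the interior of that superset exactly.

The uncertainty relation forces $\|\omega\|_g\le1$. We prove that its strict form is sufficient, so mixed states obey no further differential or topological constraint. If $\|\omega\|_g\le1-\varepsilon$ on a closed $m$-manifold, then $g$ and $\omega$ are the Bures metric and mean Uhlmann curvature of a smooth embedding into full-rank density matrices of size $O(m^2+m\sqrt{\log(1/\varepsilon)})$. The form $\omega$ need not be closed. We also prove that, in contrast with Nash's theorem, no bound on the size can depend on $m$ alone.

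## 1. Introduction

Covariance descriptors, subspaces and probability distributions lie on curved spaces, and GML builds learning methods from the metrics of those spaces. QML represents data by quantum states, which have a geometry of their own. Its metric is the preconditioner in quantum natural gradient descent [2]. Its curvature records phase information and obstructs the simultaneous optimal estimation of several parameters [3].

Alavi et al. [1] argue from these structures that QML contains GML and is strictly more expressive. Their argument is qualitative. It does not identify the geometries that quantum feature maps can induce, or the size of the quantum system required. We address both questions.

**Why Mixed States?** The curvature of a pure-state family is closed and has quantized periods. Mixed states allow another operation: a component can carry a very small weight while varying very rapidly. Such a component makes a finite contribution to the geometry, and its weight can be modulated at negligible cost. This removes the constraints on the curvature.

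**Contributions of This Work.**

1. **Realization.** Every positive definite Hermitian tensor field on a closed manifold is the quantum geometric tensor of a full-rank model (Theorem 1).
2. **Size.** The matrix size is bounded independently of the topology and of the derivatives of the tensor. When $\varepsilon\ge e^{-m^2}$ it is $O(m^2)$, the same order as in Nash's theorem for the metric alone.
3. **Rigidity.** In any fixed dimension, uniform curvature cannot come arbitrarily close to saturating the uncertainty relation, even for mixed states (Theorem 2).

**Paper Organization.** Section 2 gives definitions and earlier work. Section 3 states and proves the results. Section 4 applies them to three examples, Section 5 lists open questions, and Section 6 concludes.

## 2. Background and Related Work

### 2.1 The Quantum Geometric Tensor

Throughout, $M$ is a closed smooth manifold of dimension $m\ge2$. A *model of dimension $N$* is a smooth map $\rho$ from a manifold to $N\times N$ density matrices of constant rank. It is *faithful* if the rank is $N$, and *pure* if the rank is one.

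The symmetric logarithmic derivative $L_v$ solves $\partial_v\rho=(L_v\rho+\rho L_v)/2$. In an eigenbasis of $\rho$, with eigenvalues $\lambda_i$, the quantum geometric tensor is

$$
Q_\rho(v,v')=\tfrac14\operatorname{tr}(\rho L_vL_{v'})
=\sum_{\lambda_i+\lambda_j>0}\frac{\lambda_i\,(\partial_v\rho)_{ij}(\partial_{v'}\rho)_{ji}}{(\lambda_i+\lambda_j)^2}.\tag{1}
$$

Write $Q_\rho=g+i\omega$. Then $g$ is the Bures metric, which is one quarter of the quantum Fisher information. Up to normalization, $\omega$ is the mean Uhlmann curvature [4,5]. It differs from the Uhlmann form of [6], which vanishes in ordinary settings.

When $g$ is nondegenerate, let $\|\omega\|_g$ be the supremum of $\omega(v,v')$ over unit vectors. Cauchy–Schwarz gives $\|\omega\|_g\le1$. On $M$, the tensor $g+i\omega$ is positive definite exactly when $g$ is a Riemannian metric and $\|\omega\|_g<1$.

We also use (1) for positive semidefinite fields of constant rank and arbitrary trace. The following rules follow directly from it.

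- **Mixtures.** $Q$ is additive under direct sums. If $\operatorname{tr}\rho=1$ and $p$ is a positive function, then
$$Q_{p\rho}=pQ_\rho+(d\sqrt p)^2.\tag{2}$$
- **Classical models.** For positive functions $u_a$, the field $\operatorname{diag}(u_a^2)$ has $Q=\sum du_a^2$.
- **Pure models.** For $\Pi=|\psi\rangle\langle\psi|$, we have $Q(v,v')=\operatorname{tr}(\Pi\,\partial_v\Pi\,\partial_{v'}\Pi)$ and $\omega=\frac12d\alpha$, where $\alpha=-i\langle\psi,d\psi\rangle$.
- **Holomorphic models.** If $\psi=F/|F|$ with $F$ holomorphic on $\mathbb C$, then $Q=(\partial_z\partial_{\bar z}\log|F|^2)\,d\bar z\otimes dz$.

For a smooth function $z:M\to\mathbb C$, put

$$R(z)=d\bar z\otimes dz=|dz|^2+i\Omega(z),\qquad \Omega(z)=d\operatorname{Re}z\wedge d\operatorname{Im}z.$$

### 2.2 Prescribing Metric and Curvature

We use Nash's theorem [7] in this form: a closed smooth Riemannian $m$-manifold has a smooth isometric embedding into an arbitrarily small ball of $\mathbb R^q$, where $q=m(3m+11)/2$. Lê [8] proved a related embedding theorem for classical statistical manifolds.

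For curvature alone, the theorems of Narasimhan–Ramanan [9] and Tischler [10] realize closed integral forms by pure states. Results that control both tensors are more restrictive. Borthwick and Uribe [11] obtain embeddings that are asymptotically isometric and symplectic. D'Ambra and Loi [12] obtain exact $C^1$ embeddings, starting from a strictly short symplectic one. All these results concern closed forms.

On two-dimensional Brillouin zones, Varjas et al. [13] show that three bands permit constant Berry curvature. They also show that finitely many bands cannot combine constant curvature with the ideal flat-band condition. Mera and Ozawa [14] approach that geometry as the number of bands grows. These results concern pure states.

### 2.3 Recent Work on Quantum Models

The expressivity of quantum kernels is studied in [15], and structure-preserving encodings in [16]. The mixed-state tensor (1) has recently been used in quantum algorithms [17] and federated learning [18]. We know of no earlier theorem that prescribes both parts of (1) as arbitrary smooth fields.

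Our construction borrows Nash's strategy of decomposing a tensor into elementary pieces and adding them at increasing frequencies [19]. The plane models use theta functions, as in [14], and flattening by reparametrization, as in [13]. Lemma 6 is a version of the rigidity arguments of Calabi and Umehara [20,21]. The new steps are the layering of eigenvalues in Section 3.3 and the induction over eigenvalue scales in Section 3.5.

## 3. The Geometric Superset Determined

**Section Overview.** We first state the results. We then construct elementary models, show how to stack them inside one matrix, and remove all errors. The last subsection proves the lower bounds.

### 3.1 Main Results

**Theorem 1 (realization).** *There is an absolute constant $C$ with the following property. Let $g$ be a smooth Riemannian metric on $M$, and let $\omega$ be any smooth two-form with $\|\omega\|_g\le1-\varepsilon$, where $0<\varepsilon\le1$. Then there is a faithful model $\rho$, which is an embedding of $M$, such that $Q_\rho=g+i\omega$ and its dimension satisfies*

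$$N\le C\Big(m^2+m\sqrt{\log(1/\varepsilon)}\Big).$$

**Theorem 2 (rigidity).** *For every $N$ there is $\varepsilon_N>0$ such that no model of dimension $N$ on $\mathbb R^2$ has*

$$\omega=dx\wedge dy,\qquad g\le(1+\varepsilon_N)(dx^2+dy^2).$$

Let $N(m,\varepsilon)$ be the least dimension that suffices for all $M$, $g$ and $\omega$ with $\dim M=m$ and $\|\omega\|_g\le1-\varepsilon$.

**Corollary 3.** *For $0<\varepsilon<1$,*

$$m<N(m,\varepsilon)\le C\Big(m^2+m\sqrt{\log(1/\varepsilon)}\Big).$$

*For each $m\ge2$, $N(m,\varepsilon)\to\infty$ as $\varepsilon\to0$. Theorem 1's existence statement fails if $\|\omega\|_g=1$ is allowed.*

At fixed $\varepsilon$, the worst-case number of qubits therefore lies between $\log_2m$ and $2\log_2m+O(1)$. Among positive definite tensors, the three classes of models compare as follows.

| Models | Attainable tensors $g+i\omega$ |
|---|---|
| Classical (commuting states) | Exactly those with $\omega=0$ |
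| Pure | Only ones with $\omega/\pi$ closed and integral |
| Mixed | All |

The first row follows from Lemma 1 below, the second is standard, and the third is Theorem 1.

### 3.2 Elementary Models

**Lemma 1 (the metric).** *Every Riemannian metric $h$ on $M$ is the tensor of a faithful diagonal model of dimension $2q+1$. This model can be chosen to be an embedding.*

*Proof.* Put $k=2q+1$. Let $x$ be a Nash embedding of $(M,h)$ into a ball so small that

$$y=k^{-1}(\cos kx_a,\ \sin kx_a)_{a\le q}$$

is injective. The map $y$ is isometric, and $|y|^2=q/k^2$. Identify $\mathbb R^{2q}$ isometrically with the hyperplane in $\mathbb R^k$ orthogonal to $e=k^{-1/2}(1,\dots,1)$.

The vector $u=\sqrt{1-q/k^2}\,e+y$ has norm one. Its coordinates are positive because $1-q/k^2>q/k$. Take $\operatorname{diag}(u_a^2)$. ∎

**Lemma 2 (decomposition).** *Under the hypotheses of Theorem 1, there are $J\le5m^2$ smooth maps $z_l:M\to\mathbb C$ and smooth positive weights $w_l$ such that*

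$$\sum_lw_l\Omega(z_l)=\omega,\qquad \sum_lw_l|dz_l|^2\le(1-\varepsilon/2)g.$$

*The forms $\Omega(z_l)$ span the two-forms at every point.*

*Proof.* Fix a Whitney immersion $x:M\to\mathbb R^{2m}$. The forms $dx_a\wedge dx_b$ span at every point, so the associated bundle surjection has a smooth linear right inverse. Hence there is $A>0$ such that every two-form $\theta$ can be written as

$$\theta=\sum_{a<b}c_{ab}\,dx_a\wedge dx_b,\qquad |c_{ab}|\le A\|\theta\|_g,$$

with smooth coefficients.

Let $\eta>0$. At any point, a suitable orthonormal coframe puts $\omega$ in the form $\sum_{i\le m/2}b_i\,e^{2i-1}\wedge e^{2i}$, with $0\le b_i\le1-\varepsilon$. Choose functions with $d\zeta_i=\sqrt{b_i}(e^{2i-1}+ie^{2i})$ at that point. On a neighborhood they satisfy

$$\Big\|\omega-\sum_i\Omega(\zeta_i)\Big\|_g\le\eta,\qquad \sum_i|d\zeta_i|^2\le(1-\varepsilon+\eta)g.$$

Since $M$ has covering dimension $m$, these neighborhoods have a finite refinement consisting of $m+1$ families of pairwise disjoint open sets. Let $U_0,\dots,U_m$ be the unions of the families, and let $\phi_0,\dots,\phi_m$ be a subordinate partition of unity. The local functions define maps $\zeta_{c,i}$ on $U_c$. Extend them to $M$ using a cutoff equal to one near $\operatorname{supp}\phi_c$.

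Give $\zeta_{c,i}$ the weight $\phi_c+\eta'$. For small $\eta'>0$, the metric contribution is at most $(1-\varepsilon+2\eta)g$, and the part $\theta$ of $\omega$ that remains has norm at most $2\eta$.

Expand $\theta$ as above. Add the maps $x_a\pm ix_b$ with the positive weights $2A\eta\pm c_{ab}/2$. They supply exactly $\theta$, at a metric cost of $O(\eta)g$. The implied constant was fixed before $\eta$, so a small $\eta$ gives the required inequality. Finally,

$$J\le m(m+1)/2+2m(2m-1)\le5m^2.\qquad∎$$

We need two models on the plane. The first saturates the uncertainty relation and is nearly uniform. The second has exactly uniform curvature but a larger metric.

**Lemma 3.** *There is $K_0\ge4$ such that, for every integer $K\ge K_0$, a pure model $\Pi_K$ of dimension $K$ on $\mathbb C$ has*

$$Q=\kappa(z)\,d\bar z\otimes dz,\qquad |\kappa-1|\le e^{-K}.$$

*Proof.* Put $\beta=\sqrt{\pi/K}$ and $H=K\beta$. For $j\in\mathbb Z/K$, define

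$$F_j(z)=\sum_{n\equiv j\ (K)}e^{-n^2\beta^2+2n\beta z}.$$

Write $z=x+iy$. Expanding the square and applying Poisson summation in $n$ gives

$$
|F|^2=e^{2x^2}\sum_{l,n\in\mathbb Z}e^{-2(x-n\beta-lH/2)^2-l^2H^2/2-2ilHy}
=\sqrt{K/2}\;e^{2x^2}S,
$$

where

$$S=\sum_{k,l\in\mathbb Z}(-1)^{klK}e^{-\pi K(k^2+l^2)/2}\,e^{2iH(kx-ly)}.$$

The function $S-1$ and its first two derivatives are uniformly $O(Ke^{-\pi K/2})$. For large $K$, the map $F$ therefore has no zeros, and $\kappa=1+\partial_z\partial_{\bar z}\log S$ satisfies the bound. ∎

**Lemma 4.** *There is a faithful model $\gamma$ of dimension three on $\mathbb R^2$ with $\omega=dx\wedge dy$ and $g\le C_0(dx^2+dy^2)$, for an absolute constant $C_0\ge1$.*

*Proof.* Let $f(t)=\exp(-1/(9/4-t^2))$ for $|t|<3/2$, and let $f=0$ elsewhere. Put

$$p_n(x)=\frac{f(x-n)^2}{\sum_kf(x-k)^2},\qquad \psi_j=\sum_{n\equiv j\ (3)}\sqrt{p_n(x)}\,e^{iny}.$$

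At each point, at most one summand of each $\psi_j$ is nonzero. Thus $\psi$ is a smooth unit vector, and

$$\alpha=\mu(x)\,dy,\qquad \mu=\sum_nnp_n,\qquad g=\sum_n(\partial_x\sqrt{p_n})^2dx^2+\operatorname{Var}_p(n)\,dy^2.$$

The coefficients of $g$ are periodic, hence bounded. Moreover,

$$\mu'=2\operatorname{Cov}_p\big(n,(\log f)'(x-n)\big)>0,$$

because $\log f$ is strictly concave and at least two of the $p_n$ are positive. Since $\mu(x+1)=\mu(x)+1$, the derivative $\mu'$ is bounded below. In the coordinates $(\mu,y)$, the pure model $\Pi=|\psi\rangle\langle\psi|$ therefore has constant nonzero curvature and bounded metric.

Set $\gamma=(I+\Pi)/4$. Formula (1) gives $Q_\gamma=Q_\Pi/18+\overline{Q_\Pi}/36$, so the curvature is still a nonzero constant. Rescale the coordinates linearly. ∎

### 3.3 Layers in a Shared Kernel

The next lemma uses a $K$-dimensional plane model while raising the rank by only one. The rest of its space can be used again.

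**Lemma 5.** *Let $K\ge K_0$. Let $\sigma$ be a smooth positive semidefinite field of constant rank on $M$, with kernel of dimension at least $K+m$. Let $w>0$ and $z:M\to\mathbb C$ be smooth. For $t\ge1$ there is a smooth positive semidefinite field $\sigma_t$, of the same size and of rank one higher, such that*

$$\operatorname{tr}\sigma_t=\operatorname{tr}\sigma+w/t^2,\qquad Q_{\sigma_t}=Q_\sigma+w\,\kappa(tz)R(z)+O(1/t)$$

*uniformly on $M$.*

*Proof.* A generic section of a complex vector bundle of rank greater than $m/2$ has no zeros. Applying this repeatedly to $\ker\sigma$ gives a smooth field of isometries $V:\mathbb C^K\to\ker\sigma$. Put

$$p=w/t^2,\qquad \Pi=\Pi_K(tz),\qquad \sigma_t=\sigma+pV\Pi V^\dagger.$$

The derivative of $\Pi_K$ is bounded, since its metric is bounded. Hence $\partial\Pi=O(t)$, and

$$\partial\sigma_t=\partial\sigma+pV(\partial\Pi)V^\dagger+O(t^{-2}).\tag{3}$$

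Evaluate (1) in an eigenbasis of $\sigma$ that includes a unit vector $\psi$ spanning the range of $V\Pi V^\dagger$. This is also an eigenbasis of $\sigma_t$.

First consider terms with at least one index in the support of $\sigma$. Their denominators are bounded below uniformly on $M$. The eigenvalues change by $O(t^{-2})$, and the derivatives by $O(t^{-1})$. These terms sum to $Q_\sigma+O(1/t)$.

In the remaining terms both indices lie in $\ker\sigma$, and the first must be $\psi$. Constant rank implies that the compression of $\partial\sigma$ to $\ker\sigma$ vanishes. By (3), the diagonal term is $O(t^{-2})$, and the other terms sum to

$$p\operatorname{tr}(\Pi\,\partial_v\Pi\,\partial_{v'}\Pi)+O(1/t)=w\,\kappa(tz)R(z)(v,v')+O(1/t).\qquad∎$$

We will also fill the kernel. If $P$ is the support projection of $\sigma$, then

$$Q_{\sigma+s(I-P)}\longrightarrow Q_\sigma\quad\text{uniformly as }s\downarrow0.\tag{4}$$

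Indeed, $\partial\sigma-s\,\partial P$ has zero kernel block, and all other denominators in (1) are bounded below.

### 3.4 Proof of Theorem 1

Take $z_l,w_l$ from Lemma 2. Set

$$K=K_0+\Big\lceil m\sqrt{\log(2/\varepsilon)}\Big\rceil,$$

and let $T$ be the least positive integer with

$$C_0(3e^{-K})^T\le\varepsilon/16.\tag{5}$$

All tensor norms below are taken with respect to $g$.

**Step 1: Stack the layers.** Start with $\sigma=0$ in dimension $JT+K+m$, and with residual weights $r_l=w_l$. For each $l$, perform the following operation $T$ times. Apply Lemma 5 with $z=z_l$ and $w=r_l/(1+2e^{-K})$, and then replace $r_l$ by

$$r_l\Big(1-\frac{\kappa(tz_l)}{1+2e^{-K}}\Big).$$

The kernel always remains large enough. The factor in parentheses lies in $[e^{-K}/2,\,3e^{-K}]$. Whatever frequencies $t$ are chosen, the final residuals therefore satisfy

$$(e^{-K}/2)^Tw_l\le r_l\le(3e^{-K})^Tw_l.\tag{6}$$

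Let $\eta>0$. Choose each frequency sufficiently large after all earlier ones have been fixed, and then apply (4). This gives a positive definite field $\sigma$ with

$$Q_\sigma=\sum_l(w_l-r_l)R(z_l)+\mathcal E,\qquad \|\mathcal E\|\le\eta,\qquad \operatorname{tr}\sigma+|d\operatorname{tr}\sigma|\le\eta.$$

**Step 2: Make the curvature exact.** Since the forms $\Omega(z_l)$ span, we can write

$$\operatorname{Im}\mathcal E=\sum_le_l\Omega(z_l),\qquad |e_l|\le A'\eta,$$

with smooth $e_l$ and with $A'$ depending only on $g$ and the $z_l$. The lower bound in (6) is independent of $\eta$. We may therefore choose $\eta$ at the outset so that $r_l'=r_l-e_l$ lies between $r_l/2$ and $2r_l$.

For a further large frequency $t$, put

$$\tau=\sigma\oplus\bigoplus_l\frac{r_l'}{t^2}\,\gamma(tz_l).$$

The weight term in (2) is real. Consequently,

$$\operatorname{Im}Q_\tau=\sum_l(w_l-r_l+e_l+r_l')\Omega(z_l)=\omega$$

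holds exactly. Lemmas 2 and 4, together with (5) and (6), give

$$
\operatorname{Re}Q_\tau\le\Big((1+\varepsilon/8)(1-\varepsilon/2)+\eta+O(t^{-2})\Big)g
\le\Big(1-\tfrac{3\varepsilon}8+\eta+O(t^{-2})\Big)g.
$$

**Step 3: Make the metric exact.** Put $p_0=1-\operatorname{tr}\tau$. Both $1-p_0$ and $|dp_0|$ are at most $\eta+O(t^{-2})$. For small $\eta$ and large $t$, we have $p_0>0$, and

$$h=\frac{g-\operatorname{Re}Q_\tau-(d\sqrt{p_0})^2}{p_0}$$

is a smooth Riemannian metric. Let $\delta$ be the model given by Lemma 1 for $h$, and set

$$\rho=\tau\oplus p_0\delta.$$

This field is positive definite and has trace one. By (2), $Q_\rho=g+i\omega$. It is an embedding because normalizing its last block recovers $\delta$.

**Step 4: Count dimensions.** We have

$$N=JT+K+m+3J+2q+1.$$

Since $3e^{-K}\le e^{-K/2}$, definition (5) gives $T\le1+(2/K)\log(16C_0/\varepsilon)$. As $J\le5m^2$, both $JT$ and $K$ are $O(m^2+m\sqrt{\log(2/\varepsilon)})$. The other terms are $O(m^2)$, and $\sqrt{\log(2/\varepsilon)}\le1+\sqrt{\log(1/\varepsilon)}$. ∎

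### 3.5 The Cost of Approaching the Uncertainty Bound

Theorem 1 uses eigenvalues at many different scales. The lower bound must therefore control all of those scales. We begin with the obstruction at a single scale.

**Lemma 6.** *Let $\Psi_p$ be finitely many holomorphic maps from $\mathbb C$ to finite-dimensional projective spaces, viewed as pure models. Suppose that $c_p>0$ and*

$$\sum_pc_p\,\omega_{\Psi_p}=c\,dx\wedge dy$$

*for a constant $c$. Then every $\omega_{\Psi_p}$ vanishes.*

*Proof.* Lift $\Psi_p$ to a nowhere vanishing entire map $F_p$. Fix $z_0$ and define

$$D(z)=\sum_pc_p\log\frac{|F_p(z)|^2|F_p(z_0)|^2}{|\langle F_p(z_0),F_p(z)\rangle|^2}-c|z-z_0|^2.$$

This function is harmonic outside the discrete zero set of the denominators.

Near $z_0$, treat $z$ and $\bar z$ as independent variables. The resulting function vanishes when $z=z_0$ and when $\bar z=\bar z_0$. Its Taylor series thus has no pure powers of either increment. A harmonic function has only pure powers, so $D=0$ near $z_0$, and hence on its connected domain. The denominators cannot vanish, since $D$ would diverge there. Writing $\psi_p=F_p/|F_p|$, we obtain

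$$\prod_p|\langle\psi_p(z_0),\psi_p(z)\rangle|^{2c_p}=e^{-c|z-z_0|^2}\quad\text{for all }z,z_0.$$

By compactness of projective space, there are distinct integers $z,z_0$ for which the left side is arbitrarily close to one. Since $c\ge0$, this forces $c=0$. Each $\omega_{\Psi_p}$ is a nonnegative multiple of $dx\wedge dy$, so each vanishes. ∎

**Proof of Theorem 2.** Suppose there are models $\rho^\nu$ of dimension $N$ with $\omega=dx\wedge dy$ and $g\le(1+\varepsilon_\nu)(dx^2+dy^2)$, where $\varepsilon_\nu\to0$. Pass to a subsequence of common rank $r$. We usually suppress $\nu$.

Write $\lambda_1\ge\dots\ge\lambda_r>0$, and put $\lambda_j=0$ for $j>r$. In an eigenbasis, let $X=\partial_z\rho$ and $a_{ij}=|X_{ij}|^2/(\lambda_i+\lambda_j)^2$, omitting pairs with $\lambda_i+\lambda_j=0$. Evaluating (1) on $(\partial_{\bar z},\partial_z)$ and $(\partial_z,\partial_{\bar z})$ gives $(g_{xx}+g_{yy}\pm2)/4$. Hence

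$$\sum_{i,j}\lambda_ja_{ij}=1+\sum_{i,j}\lambda_ia_{ij},\qquad \sum_{i,j}\lambda_ia_{ij}\le\varepsilon_\nu/2.\tag{7}$$

A one-sided directional derivative of $\lambda_j$ is an eigenvalue of the corresponding derivative of $\rho$, compressed to the $\lambda_j$-eigenspace. By (7), the compression of $X$ has Hilbert–Schmidt norm at most $\sqrt{2\lambda_j\varepsilon_\nu}$. It follows that

$$\sqrt{\lambda_j}\ \text{ is }\ \sqrt{2\varepsilon_\nu}\text{-Lipschitz}.\tag{8}$$

For $k\le r$, define the basis-independent function

$$E_k=\sum_{j:\,0<\lambda_j\le\lambda_k}\ \sum_i\lambda_ja_{ij},$$

and put $E_{r+1}=0$. Let $A_k^\nu$ be the supremum over $z$ of the average of $E_k$ on the disc of radius $\sqrt{\lambda_k(z)}$ centered at $z$. We show by downward induction that $A_k^\nu\to0$ for every $k\le r$. This contradicts $E_1\ge1$.

**Step 1: Rescale at a failure of the claim.** Suppose the claim holds for all indices above $k$ but fails for $k$. Along a subsequence, choose centers $z_\nu$ at which the averages stay bounded below. Replace $\rho(z)$ by

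$$s^{-2}\rho(z_\nu+sz),\qquad s=\sqrt{\lambda_k(z_\nu)}.$$

This preserves (7), (8) and every $A_j^\nu$. We no longer use the trace condition. Now $\lambda_k(0)=1$, and the integral of $E_k$ over the unit disc is bounded away from zero.

Pass to a subsequence on which all ratios $\lambda_i(0)/\lambda_j(0)$ with $j\le r$ converge in $[0,\infty]$. Let $l>k$ be the first index with $\lambda_l(0)\to0$. From now on, $o(1)$ is uniform on compact sets. By (8),

$$\lambda_j=(1+o(1))\lambda_j(0)\quad(j<l),\qquad \lambda_j=o(1)\quad(j\ge l).$$

We also have $E_l\to0$ in $L^1_{\rm loc}$. This is trivial if $l=r+1$. Otherwise, Vitali's lemma covers any fixed compact set by discs of radii $\sqrt{\lambda_l(z)}$ whose concentric fifths are disjoint. Their total area is bounded, and the average of $E_l$ on each is at most $A_l^\nu\to0$.

**Step 2: Express the curvature through spectral subspaces.** For $j<l$, write $i\prec j$ if $\lambda_i(0)/\lambda_j(0)\to0$. If $i\not\prec j$, then $\lambda_j=O(\lambda_i)$, and (7) gives $\lambda_ja_{ij}=o(1)$. Therefore

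$$1=\sum_{j<l}\sum_{i\prec j}\frac{|X_{ij}|^2}{\lambda_j}+E_l+o(1).\tag{9}$$

Call $p<l$ a *gap* if $\lim\lambda_{p+1}(0)/\lambda_p(0)<1$. For a gap, put $c_p=\lambda_p(0)-\lambda_{p+1}(0)$. This has a limit in $(0,\infty]$. The index $l-1$ is a gap with finite limit, since $\lambda_{l-1}(0)\le1$.

On any fixed disc and for large $\nu$, the projection $P_p$ onto the top $p$ eigenvectors is smooth. The top exterior power of its range defines a pure model $\Psi_p$, whose tensor is $\operatorname{tr}(P_p\,\partial_vP_p\,\partial_{v'}P_p)$. The entries of $\partial_zP_p$ across the gap are $X_{ij}/|\lambda_i-\lambda_j|$. Thus the holomorphic and antiholomorphic energy densities of $\Psi_p$ are

$$e_p^+=\sum_{j\le p<i}\frac{|X_{ij}|^2}{(\lambda_j-\lambda_i)^2},\qquad e_p^-=\sum_{j\le p<i}\frac{|X_{ji}|^2}{(\lambda_j-\lambda_i)^2},$$

and $\omega_{\Psi_p}=(e_p^+-e_p^-)\,dx\wedge dy$.

Across the gap, $\lambda_j-\lambda_i$ is comparable to $\lambda_j$, and $c_p\le(1+o(1))\lambda_j$. Equations (7) and (9) now give

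$$c_pe_p^-=o(1),\qquad c_pe_p^+=\sum_{\substack{j\le p<i\\ i\prec j}}\frac{c_p|X_{ij}|^2}{\lambda_j^2}+o(1)\le1+o(1).\tag{10}$$

Fix $i\prec j$. The sum of $c_p$ over gaps with $j\le p<\min(i,l)$ is $(1+o(1))\lambda_j$. Indeed, the sum of all consecutive differences telescopes, and each difference that is not a gap is $o(\lambda_j)$. Summing (10) over the gaps and using (9) yields

$$\sum_{p\text{ a gap}}c_p\,\omega_{\Psi_p}\longrightarrow dx\wedge dy\quad\text{in }L^1_{\rm loc}.\tag{11}$$

**Step 3: Pass to the limit.** In unitary affine coordinates $f$ on projective space,

$$\omega=\frac12\,d\left(\frac{\operatorname{Im}\langle f,df\rangle}{1+|f|^2}\right).\tag{12}$$

Curvature forms therefore converge as distributions whenever the maps converge locally uniformly with bounded derivatives.

If $c_p$ has a finite limit $c_p^\infty$, then (10) and Arzelà–Ascoli give a subsequential limit $\Psi_p^\infty$. It is holomorphic on $\mathbb C$, because $e_p^-\to0$.

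If $c_p\to\infty$, center the affine coordinates at $\Psi_p(0)$ and put $u=\sqrt{c_p}\,f$. By (10), a subsequence converges locally uniformly to an entire map with globally bounded derivative. Liouville's theorem makes that map affine. By (12), $c_p\omega_{\Psi_p}$ converges to a constant multiple of $dx\wedge dy$.

It follows from (11) that $\sum c_p^\infty\omega_{\Psi_p^\infty}$, summed over the gaps with finite limit, is constant. By Lemma 6, all its terms vanish. In particular, $e_{l-1}^+-e_{l-1}^-\to0$ as distributions. Since $e_{l-1}^+\ge0$ and $e_{l-1}^-\to0$, we obtain $e_{l-1}^+\to0$ in $L^1_{\rm loc}$.

Finally, an index $j<l$ that contributes to $E_k$ has $\lambda_j\le1+o(1)$. For such an index, $i\prec j$ means exactly that $i\ge l$. Hence

$$E_k\le E_l+2e_{l-1}^++o(1)\longrightarrow0\quad\text{in }L^1_{\rm loc}.$$

This contradicts Step 1 and completes the induction. ∎

**Proof of Corollary 3.** The upper bound is Theorem 1. On an $m$-torus, take $\omega=dx_1\wedge dx_2$ and $g=(1-\varepsilon)^{-1}\sum dx_a^2$. Restrict a realizing model to the first two coordinates and lift it to the plane. Theorem 2 shows that its dimension must diverge as $\varepsilon\to0$, and that no model exists at $\varepsilon=0$.

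For the remaining bound, use the standard count of jets. The $k$-jets at a point of Hermitian tensor fields form a space of real dimension $m^2\binom{k+m}{m}$. An open set of them extends to tensors on $M$ with $\|\omega\|_g\le1-\varepsilon$, by a partition of unity.

The $k$-jet of $Q_\rho$ depends smoothly on the $(k+1)$-jet of $\rho$. For each rank, the latter ranges over a manifold of dimension at most $(N^2-1)\binom{k+1+m}{m}$. If $N\le m$ and $k$ is large, this is the smaller dimension. The realizable jets then have measure zero, so some admissible tensor is missed. ∎

## 4. Case Studies

The following examples are consequences of the theorems. No experiments are reported.

### 4.1 Covariance Descriptors

Consider a closed geodesic ball in the cone of $n\times n$ symmetric positive definite matrices, with the affine-invariant metric $g$. Let $\omega$ be a smooth two-form on it with $\|\omega\|_g\le1-\varepsilon$. The ball embeds in a sphere of dimension $m=n(n+1)/2$, and a partition of unity extends the pair with the same bound.

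Theorem 1 realizes this pair on $O(\log n)$ qubits at fixed $\varepsilon$. Lemma 1 realizes the metric alone with commuting states. Thus matching the data metric, however curved it is, cannot by itself show that a model is more expressive than classical ones. The additional freedom is $\omega$.

These statements concern the induced tensor and lengths of curves. They do not prescribe fidelities between distant points.

### 4.2 Curvature Unavailable to Pure States

On the flat torus $(\mathbb R/2\pi\mathbb Z)^3$, let $\omega=\frac12\sin x_3\,dx_1\wedge dx_2$. This form is not closed, so no pure model has this curvature. Theorem 1 realizes it together with the flat metric.

On the unit sphere, let $\omega$ be $a$ times the area form, with $|a|\le1/2$. Pure models require $4a\in\mathbb Z$. Mixed models realize every such $a$ together with the round metric, in one fixed dimension.

### 4.3 Nearly Ideal Uniform Geometry

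On a two-torus of any area, take $\omega=dx\wedge dy$ and $g=(1-\varepsilon)^{-1}(dx^2+dy^2)$. Theorem 1 realizes this geometry in dimension $O(1+\sqrt{\log(1/\varepsilon)})$, while Theorem 2 shows that the dimension must diverge. The obstruction to exactly ideal uniform geometry in [13] therefore persists for mixed states and under small relaxations.

## 5. Future Directions and Open Questions

### 5.1 The Optimal Dimension

At fixed $\varepsilon$, our bounds leave a gap between orders $m$ and $m^2$. The proof of Theorem 2 uses compactness and gives no rate. We do not know whether the dependence $\sqrt{\log(1/\varepsilon)}$ is optimal.

### 5.2 Conditioning and Preparation

The construction uses very small eigenvalues and high frequencies. It bounds the number of qubits but gives no efficient preparation circuit or noise tolerance. It remains to determine which tensors are attainable when the smallest eigenvalue is bounded below.

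### 5.3 The Boundary of the Cone

Some tensors with $\|\omega\|_g=1$ are realizable, such as those of holomorphic pure models. Others are excluded by Theorem 2. We have not classified this boundary case.

## 6. Conclusion

On a closed manifold, classical models realize every Riemannian metric and only zero curvature. Mixed quantum models realize every metric together with every two-form strictly inside the uncertainty bound. At a fixed margin from that bound, $O(\log m)$ qubits suffice, and the required dimension diverges as the margin vanishes. This gives an exact form, at the level of the induced tensor, to the claim that QML is a geometric superset of GML.
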